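# Hiding in a Simple Polygon is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *hidden set* in a polygon is a set of points no two of which see each other. Finding a largest hidden set is the packing counterpart of the art gallery problem. It has been known to be NP-hard since 1989, but its membership in NP has remained open. We prove that it is $\exists\mathbb R$-complete, already for simple polygons.

The theorem holds for the usual definition of visibility. There, optimal solutions with rational coordinates always exist, but we show that they may need exponentially many bits. It also holds when vertices block the view, and then irrational points are sometimes needed. This confirms a conjecture of Meijer, Miltzow, Ockenfels and Stojaković. The same construction answers their question about guarding: the art gallery problem remains $\exists\mathbb R$-complete when vertices block the view.

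## 1 Introduction

Let $\mathcal P$ be a simple polygon, regarded as a closed region. Two points *see* each other if the segment between them lies in $\mathcal P$. We call this *ordinary visibility*. A *guard set* is a set of points that together see all of $\mathcal P$. A *hidden set* is a set of points of $\mathcal P$ no two of which see each other. Given $\mathcal P$ and an integer $k$, the *art gallery problem* asks for a guard set of size at most $k$, and the *hidden set problem* asks for a hidden set of size at least $k$.

Both problems are NP-hard [11, 16]. Since the points range over a continuum, neither has an obvious short certificate. For guarding, this is now well understood. Abrahamsen, Adamaszek and Miltzow found a polygon whose optimal guards must have irrational coordinates [2]. They then proved that the art gallery problem is $\exists\mathbb R$-complete [3]. This means that it is polynomial-time equivalent to deciding whether a system of polynomial equations and inequalities has a real solution, so it is not in NP unless $\mathrm{NP}=\exists\mathbb R$.

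To our knowledge, the corresponding question for hidden sets has been open since Shermer introduced them [16]. The route through irrational numbers is closed. Not seeing each other is an open condition, so every hidden set can be perturbed to a rational one, and no construction can force an equation.

Meijer, Miltzow, Ockenfels and Stojaković [13] recently made progress by changing the definition. Under *blocking visibility*, two points see each other if the segment between them lies in $\mathcal P$ and has no vertex of $\mathcal P$ in its relative interior. They call the resulting problem the *nesting bird box problem* and prove it $\exists\mathbb R$-complete for polygons with holes. They conjecture that the same is true for simple polygons. They also leave open the complexity of the art gallery problem under their definition.

**Our results.** Our main theorem settles the hidden set problem in simple polygons under both definitions. Part (i) is the classical problem and part (ii) is the conjecture from [13].

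**Theorem 1.** *The hidden set problem for simple polygons with integer coordinates is $\exists\mathbb R$-complete*

*(i) under ordinary visibility, and*

*(ii) under blocking visibility.*

The construction also shows, without any complexity assumption, that listing coordinates does not give a short certificate.

**Theorem 2.** *There is a constant $C$ such that for every $n\ge 1$ there are simple polygons $\mathcal P_n$ and $\mathcal P'_n$, with integer coordinates and descriptions of $n^{O(1)}$ bits, that have the following properties.*

*(i) Under ordinary visibility, every maximum hidden set of $\mathcal P_n$ with rational coordinates has a coordinate with $2^{\Omega(n)}$ bits.*

*(ii) Under blocking visibility, a maximum hidden set of $\mathcal P'_n$ has size $k\le Cn$, while every hidden set with rational coordinates has size at most $k-n$.*

A small change to the polygon turns hiding into guarding and answers the other question from [13].

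**Theorem 3.** *Under blocking visibility, the art gallery problem for simple polygons with integer coordinates is $\exists\mathbb R$-complete.*

The proof of Theorem 3 also covers ordinary visibility, where it gives another proof of the hardness result of [3].

**Other related work.** Eidenbenz [7] proved that the hidden set problem is APX-hard in simple polygons. Browne, Kasthurirangan, Mitchell and Polishchuk [5] gave a constant-factor approximation. Two related problems are known to be $\exists\mathbb R$-hard in simple polygons: covering by convex pieces [1] and guarding only the boundary [18]. In contrast, a maximum *witness set*, in which the visibility regions must be pairwise disjoint, can be found in polynomial time [10].

Several of our ingredients have predecessors. Our wire pockets descend from the quadrilateral pockets of [2] and the nooks of [3]. Obtaining squares from fractional linear functions is also an idea of [3]. Crossing two variables by means of their sum is due to Dobbins, Kleist, Miltzow and Rzążewski [6], and we use a one-sided version that tolerates strict inequalities. Our rows and wires form a bar visibility representation in the sense of [19]. Repeated squaring was used to force large coordinates by Goodman, Pollack and Sturmfels [9].

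**The Structure of the Paper.** Section 2 defines the polygon, and Section 3 explains the ideas behind it. Theorems 1 and 2 are proved in Section 4. Section 5 adapts the polygon to guards and proves Theorem 3. Section 6 lists some open problems.

## 2 The Polygon

One construction serves all four combinations of problem and visibility. It depends on a sign $\omega$ and a relation $\lhd$, chosen as follows.

| problem | $\omega$ | $\lhd$, ordinary visibility | $\lhd$, blocking visibility |
|---|---|---|---|
| hidden set | $+1$ | $<$ | $\le$ |
| art gallery | $-1$ | $\le$ | $<$ |

It also uses two small positive rationals $\varepsilon$ and $\delta\le\varepsilon^2$, which are fixed in Section 4. The polygon is built from a *program*. Asymptotic notation in $\varepsilon$ refers to a fixed program and $\varepsilon\to0$.

**Programs.** Let
$$\varphi_+(u)=\frac u{1+u},\qquad \varphi_-(u)=\frac u{1-u}.$$
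A program is a sequence of operations on a list of *entries*. The list is empty at the start and at the end. Each operation acts on consecutive entries, and $\gamma,\gamma'$ denote positive rationals.

| operation | effect on the list | condition |
|---|---|---|
| const$(c)$, $c\in\{0,\delta\}$ | insert $v$ | $v=c$ |
| test | delete $u$ | $u\lhd 0$ |
| split | replace $u$ by $v,v'$ | $u\lhd v+v'$ |
| add$(\gamma,\gamma')$ | replace $u,u'$ by $v$ | $\gamma u+\gamma'u'\lhd v$ |
| copy | replace $u$ by $v,v'$ | $u\lhd v$ and $u\lhd v'$ |
| bend$_\pm$ | replace the last entry $u$ by $v$ | $\varphi_\pm(u)\lhd v$ |

We require that no entry inserted by const is deleted by test. A *run* assigns a number in $(-\frac12,\frac12)$ to every entry so that all conditions hold.

**Rows and wires.** We expand the operations into a sequence of *rows*. Each entry becomes a *wire* that leaves the row creating it and enters the row removing it. A const or a test is a single *terminal row* with one wire. All other rows are called *gates*, and their wires have a prescribed left-to-right order.

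- A split is one gate with the order (out, in, out).
- An add is one gate with the order (in, out, in).
- A copy is a gate with the order (out, in, out, out), followed by a test that removes the first outgoing wire.
- A bend consists of four rows. The first is a gate (out, in, out), whose last wire is called a *side wire*. Then a test removes the first outgoing wire, and a const$(0)$ inserts a wire just before the side wire. Finally a gate (in, out, in) takes in these two wires.

The wires that are internal to a copy or a bend are called *auxiliary*. Let there be $N$ rows and $M$ wires. A wire $e$ leaves a row $i(e)$, enters a row $j(e)>i(e)$, and *passes* the rows strictly between them. At least one of $i(e)$ and $j(e)$ is a gate.

We arrange all wires in one linear order by inserting them as they are created:

- A side wire goes last.
- Any other wire leaving a gate goes immediately before or after the gate's first incoming wire, as the prescribed order demands.
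- A wire created by const goes immediately after its left neighbour in the list, or first if it has no such neighbour.

At every moment, this order agrees with the order of the current list. Moreover, the side wires come after all others. Following the order, we give the side wires the *columns* $1,2,\dots$ and the other wires consecutive negative columns ending with $-1$. The *span* of a gate is the interval between the smallest and the largest column of its wires. The incoming wires of a gate are consecutive in the list, so we get the following.

**Observation 1.** *If a wire passes a gate, then its column lies outside the span of the gate.*

**The room.** Let $K=M+N+2$ and consider the convex set
$$\mathcal C=\{(x,y): -K\le x\le 0,\ \ x(x+K)-K\le y\le 0\}.$$
Its *floor* consists of the points $F(x)=(x,\,x(x+K)-K)$. We parametrize its *top wall* and *side wall* by $\Gamma(\tau)=(\tau,0)$ for $\tau\le0$ and $\Gamma(\tau)=(0,-\tau)$ for $\tau\ge0$.

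A wire with column $c$ has the *site* $\Gamma(c)$. Its *mouth* is the segment between its two *pivots* $p=\Gamma(c)$ and $p'=\Gamma(c+\varepsilon)$. We say that $p$ belongs to the row $i(e)$ and $p'$ to the row $j(e)$. An open segment between two consecutive mouths on the same wall is a *gap*.

The floor has the sites $F(-K+1),\dots,F(-1)$, and the mouth at $F(x)$ is the segment $F(x)F(x+\varepsilon)$. The first floor site is kept for Section 5. The next $M$ are available for the gaps. The last $N$ are assigned to the rows, in order from left to right.

The *room* $\mathcal Q$ is the convex hull of all mouths and the point $o=(-K,-1)$.

**Floor pockets.** A floor pocket *aimed at* an arc of $\partial\mathcal C$ is a triangle outside $\mathcal Q$ whose base is a floor mouth and whose other two sides, when extended, pass through the ends of the arc. Its third vertex is its *tip*.

Each gap gets a *sentinel pocket* aimed at the gap. A gate with span $[c,c']$ gets a *gate pocket* aimed at $\Gamma([c-\frac14,\,c'+\frac14])$.

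Let $T$ be the tip of a gate pocket and $m$ the midpoint of its mouth. The *nominal point* of the gate is $\hat g=T+\varepsilon(m-T)$. The *core* of the gate is the image of its pocket under the homothety with centre $T$ and ratio $2\varepsilon$. A terminal row gets no pocket, and its nominal point is its site.

**Readings and factors.** For a point $z=(x,y)$ define
$$\sigma_{(s,0)}(z)=\frac{x-s}{-y},\qquad \sigma_{(0,-t)}(z)=\frac{-y-t}{-x}.$$
The value $\sigma_p(z)$ depends only on the line through $p$ and $z$. For every pivot $p$, it increases as $z$ moves to the right along the floor. For a wire $e$ with pivots $p,p'$, the two *readings* of $z$ are
$$a_e(z)=\sigma_p(z)-\sigma_p(\hat g_{i(e)}),\qquad b_e(z)=\sigma_{p'}(z)-\sigma_{p'}(\hat g_{j(e)}).$$

Each gate gives a positive *factor* to each of its wires. Let $x_1<x_2<\cdots$ be the $x$-coordinates of the gate's pivots on the top wall. For a split or an add, let $\theta=(x_3-x_2)/(x_3-x_1)$. From left to right, the factors are as follows.

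| gate | factors |
|---|---|
| split | $\theta,\ \ 1,\ \ 1-\theta$ |
| add$(\gamma,\gamma')$ | $\theta/\gamma,\ \ 1,\ \ (1-\theta)/\gamma'$ |
| copy | $1,\ \ 1,\ \ \frac{x_2-x_1}{x_3-x_1},\ \ \frac{x_2-x_1}{x_4-x_1}$ |
| first gate of a bend | $1,\ \ \lvert\zeta\rvert,\ \ \kappa$ |
| second gate of a bend | $1,\ \ \frac{\alpha\lvert\zeta\rvert}{\alpha'\kappa},\ \ 1$ |

To define the constants of a bend, consider its first gate. Let $(0,-t)$ be its pivot on the side wall and $\hat g=(\hat x,\hat y)$ its nominal point. Put
$$s=\sigma_{(0,-t)}(\hat g),\qquad W=\frac{\hat x}{\hat y},\qquad \alpha=\frac{(x_2-x_1)W}{t+|x_1|s},\qquad \beta=\frac{|x_1|}{t+|x_1|s}.$$
These numbers are positive. Define $\alpha',\beta'$ in the same way from the second gate. Choose $\kappa\in\{2\beta/\beta',\ \beta/(2\beta')\}$ so that
$$\zeta=\omega(\beta'\kappa-\beta)/\alpha$$
is positive for bend$_+$ and negative for bend$_-$. All factors have positive finite limits as $\varepsilon\to0$.

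Let $A_e$ be $a_e$ times the factor of $e$ at row $i(e)$. Let $B_e$ be $b_e$ times the factor of $e$ at row $j(e)$. If $i(e)$ is const$(c)$, then $A_e$ is instead the constant $\omega c$. If $j(e)$ is a test, then $B_e$ is the constant $0$.

**Wire pockets.** The pocket of a wire $e$ is the closure of the set of points $q$ strictly beyond the wall of $e$ that satisfy
$$a_e(q)\le\varepsilon,\qquad b_e(q)\ge-\varepsilon,\qquad A_e(q)\le B_e(q).$$
Each condition becomes linear after clearing the denominator. Since $i(e)<j(e)$, the first two conditions define a triangle of diameter $O(\varepsilon)$ whose base is the mouth. The third cuts off its tip and keeps the whole mouth. The *core* of $e$ consists of the points of the pocket with $|a_e|,|b_e|\le\varepsilon$.

The polygon $\mathcal P$ is the union of the room and all sentinel, gate and wire pockets. The pockets are convex, have diameter $O(\varepsilon)$, and are attached to $\mathcal Q$ at distinct sites. Hence $\mathcal P$ is a simple polygon when $\varepsilon$ is small.

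## 3 Intuition

This section is informal, and the proofs do not depend on it.

**One Point in Every Piece.** The polygon is a union of convex pieces, and we ask for a hidden set with one point in each. We make no attempt to force points onto segments. The point of a gate may lie anywhere in its pocket, and we use both of its degrees of freedom.

**Comparing Two Directions.** A point in a wire pocket looks out through a wedge, and it must keep the points of its two gates outside that wedge. It can narrow the wedge by retreating, until it reaches the edge $A_e=B_e$. Sliding along this edge turns both sides of the wedge in the same direction. So there is a hiding place exactly when the direction to one gate and the direction to the other satisfy one inequality.

**Computing with a Free Point.** The inverse slope of the line from a point $g$ to $(x,0)$ is an affine function of $x$. Three pivots on the top wall therefore take three readings of $g$ that satisfy one linear equation. This gives addition. A pivot on the side wall takes a reading with a different denominator, which gives the functions $\varphi_\pm$. Squaring can be expressed with these.

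**Working Without Equations.** Under ordinary visibility all our constraints are strict, so no value can be copied exactly. We let every wire carry only an upper bound on the quantity it represents. A variable $x$ is represented by an upper bound on $x$ and an upper bound on $-x$. Each operation loses a little, and a strict inequality at the end can absorb the loss.

**Working Without Holes.** The wedge of a wire covers all the gates that it passes. There are no obstacles to shield these gates, so they must be looking elsewhere. This is the purpose of Observation 1, and it is why an operation may act only on consecutive entries. We recover the lost freedom by exchanging two neighbouring entries with linear operations.

**From Hiding to Guarding.** Two guards see all of a wire pocket exactly when it has no hiding place. The same pocket therefore enforces the opposite inequality, and the sign $\omega$ corrects for this.

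## 4 Proof of Theorems 1 and 2

**From inequalities to programs.** A *system* in the variables $x_0,\dots,x_n$ is a list of inequalities $q(x)\lhd0$, where each $q$ is a nonzero linear or quadratic form with integer coefficients. A *solution* is a real vector that satisfies them and has $x_0>0$. The system is *tame* if it has either no solution, or a solution with $|x_i|\le2x_0$ for all $i$.

**Lemma 4.** *For both choices of $\lhd$, it is $\exists\mathbb R$-hard to decide whether a tame system has a solution.*

*Proof.* For $\le$ we use ETR-INV, which is $\exists\mathbb R$-complete [3]. It asks whether equations of the forms $x=1$, $x+y=z$ and $xy=1$ have a common solution with all variables in $[\frac12,2]$. We homogenize the equations and the bounds with $x_0$ and write each equation as two inequalities.

For $<$ we use the realizability of simple order types, which is $\exists\mathbb R$-complete [14, 17], see also [12]. It asks for points in the plane such that each triple has a prescribed nonzero orientation. Each prescription is a strict inequality for a quadratic form in the coordinates. The variable $x_0$ does not occur, so it can be taken as large as we like. ∎

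**Lemma 5.** *From a tame system we can compute in polynomial time a program and an integer $B$ such that the following holds for all $0<\delta<1/(2B)$.*

*(i) In every run, the values of $n+1$ specified entries, each created by a split, form a solution.*

*(ii) If the system has a solution, then there is a run in which all values have absolute value at most $B\delta$.*

*Proof.* We write add for add$(1,1)$. A const$(0)$ followed by a split inserts a *pair* $y,y'$ with $0\lhd y+y'$.

We first show how to exchange two neighbouring entries $u,u'$. Insert two pairs between them and copy the outer members:
$$(u,u')\ \to\ (u,y,y',z,z',u')\ \to\ (u,y,y,y',z,z',z',u').$$
Add the first two entries and test the sum. Do the same with the last two. Then continue with an add, a copy and two more adds:
$$(y,y',z,z')\ \to\ (y,\ y'+z,\ z')\ \to\ (y,\ y'+z,\ y'+z,\ z')\ \to\ (y+y'+z,\ \ y'+z+z').$$
In a run, each entry is at least the expression displayed for it, and the two tests give $u+y\le0$ and $z'+u'\le0$. So the first output is at least $z\ge-z'\ge u'$, and the second is at least $y'\ge-y\ge u$.

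Conversely, let $\eta=0$ if $\lhd$ is $\le$, and let $\eta>0$ otherwise. Take
$$y=-u-3\eta,\qquad y'=u+4\eta,\qquad z=u'+4\eta,\qquad z'=-u'-3\eta,$$
and let the output of each copy and add exceed its lower bound by $\eta$. Then all conditions hold, and the two outputs are $u'+O(\eta)$ and $u+O(\eta)$.

Next we rewrite the system. For $|z|<1$ we have $\frac12\varphi_\mp(z)+\frac12\varphi_\mp(-z)=\pm z^2/(1-z^2)$, and hence
$$\pm z^2=\varphi_\pm\Big(\tfrac12\varphi_\mp(z)+\tfrac12\varphi_\mp(-z)\Big).\tag{1}$$
Also $4x_ix_j=(x_i+x_j)^2-(x_i-x_j)^2$. So for $|x_i|<\frac12$, each form of the system equals an expression built from leaves $x_i$ and $-x_i$ by positive linear combinations and the functions $\varphi_\pm$. To these expressions we append $\delta+(-x_0)$. We also append $x_i+3(-x_0)$ and $(-x_i)+3(-x_0)$ for every $i$, so that each possible leaf occurs.

The program inserts one pair for each variable. Its first entry stands for $x_i$ and its second for $-x_i$. The program copies these entries once for each further occurrence as a leaf and inserts const$(\delta)$. It then evaluates all expressions from the leaves upwards, using exchanges to bring the arguments into position, and tests each result. Its length is polynomial.

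For (i), let $x_i$ be the value of the first entry of the $i$th pair. Then $|x_i|<\frac12$, and the second entry is at least $-x_i$. By induction, an entry that stands for a subexpression $E$ has value at least $E(x)$. For bends, note that $\varphi_-$ is increasing on $(-\infty,1)$ and $\varphi_+$ is increasing on $(-1,\infty)$, and that each exact argument of $\varphi_+$ in (1) exceeds $-1$. The tests now show that $x$ satisfies the system and that $x_0\ge\delta$.

For (ii), scale a solution so that $x_0=2\delta$ and $|x_i|\le4\delta$. Let $S\ge1$ bound the sum of the absolute coefficients of each form, and put $B=40S$. Every subexpression has absolute value at most $16S\delta$, and an exchange at most doubles this bound. If $\lhd$ is $\le$, the exact values form a run. If $\lhd$ is $<$, we use a slack $\eta>0$ in each pair, copy, add and bend, and treat the exchanges as above. All values tend to the exact ones as $\eta\to0$. The exact values of the tested expressions are negative, so we obtain a run when $\eta$ is small. ∎

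**What the gates compute.** A *placement* chooses a point $g_i$ for each gate $i$. Define
$$\operatorname{out}(e)=\omega A_e(g_{i(e)}),\qquad \operatorname{in}(e)=\omega B_e(g_{j(e)}).$$
Thus $\operatorname{out}(e)=c$ if $e$ leaves const$(c)$, and $\operatorname{in}(e)=0$ if $e$ enters a test. The placement is *consistent* if $\operatorname{out}(e)\lhd\operatorname{in}(e)$ for every wire $e$.

**Lemma 6.** *Let $\varepsilon$ be sufficiently small.*

*(i) If a consistent placement has all its points within distance $O(\varepsilon)$ of the nominal points, then the numbers $\operatorname{out}(e)$ form a run.*

*(ii) Fix $\varepsilon$ and let $\delta$ be sufficiently small. If there is a run with values at most $B\delta$ in absolute value, then there is a consistent placement within distance $O(\delta)$ of the nominal points.*

*Proof.* For the point $g$ of a gate, let
$$f(x)=\omega\big(\sigma_{(x,0)}(g)-\sigma_{(x,0)}(\hat g)\big).$$
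This is an affine function of $x$. The value (in or out) of a wire at the pivot $(x_k,0)$ is $f(x_k)$ times its factor. Prescribing small values at two pivots of the gate determines $g$ as the intersection of two lines, and this point depends smoothly on the values.

The table of factors and the affinity of $f$ give the following laws.

- At a split, the incoming value is the sum of the outgoing values.
- At an add, the outgoing value is $\gamma$ times the first incoming value plus $\gamma'$ times the second.
- At a copy, the outgoing value at $x_k$, for $k=3,4$, is
$$f(x_2)-\frac{x_k-x_2}{x_k-x_1}\,f(x_1).$$
Here $f(x_2)$ is the incoming value and $f(x_1)$ is the value on the auxiliary wire.

Now consider the first gate of a bend, and write $\sigma_{(0,-t)}(g)=s+\omega\rho$. This number is positive because $g$ lies below the pivot. The line through $g$ and the pivot meets the $x$-axis at $x_*=t/(s+\omega\rho)>0$. We have
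$$\sigma_{(x_*,0)}(g)=-\frac1{s+\omega\rho},\qquad \sigma_{(x_*,0)}(\hat g)=-\frac1s-\frac{x_*-t/s}{|\hat y|}.$$
Since $1-t/|\hat y|=sW$, it follows that $f(x_*)=W\rho/(s+\omega\rho)$. As $x_1<x_2<x_*$, interpolation gives
$$f(x_2)=\chi(\rho)+\frac{x_*-x_2}{x_*-x_1}\,f(x_1),\qquad\text{where }\ \chi(\rho)=\frac{\alpha\rho}{1+\omega\beta\rho}.\tag{2}$$
The same equation holds at the second gate, with primed quantities.

The conditions on the three auxiliary wires of the bend are
$$f(x_1)\lhd0,\qquad \kappa\rho\lhd\rho',\qquad 0\lhd f'(x'_1).$$
The functions $\chi$ and $\chi'$ are increasing near $0$. By (2), these conditions therefore imply
$$f'(x_2')\ \ge\ \chi'\big(\kappa\,\chi^{-1}(f(x_2))\big)=\frac{\alpha'\kappa}{\alpha}\cdot\frac{f(x_2)}{1+\zeta f(x_2)},$$
with equality if all three are tight. After multiplying by the factors, this says that the outgoing value of the bend is at least $\varphi_\pm$ of its incoming value.

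For (i), all values are $O(\varepsilon)$. They therefore lie in $(-\frac12,\frac12)$ and in the range where the functions above are increasing. At a copy we have $f(x_1)\le0$, so both outgoing values are at least the incoming value. Combining each law with $\operatorname{out}(e)\lhd\operatorname{in}(e)$ on the incoming wires gives the condition of the operation.

For (ii), let $z_e$ be the values of the run. We place the gates so that the auxiliary wires are consistent and $\operatorname{out}(e)\le z_e\lhd\operatorname{in}(e)$ on all other wires.

- At a split, give the two outgoing wires their values from the run.
- At an add, raise both incoming values of the run by the same amount, chosen so that the outgoing value equals its value in the run.
- At a copy or a bend, first give the incoming wire its value $u$ from the run and make all auxiliary wires tight. The outgoing values are then $u$, respectively $\varphi_\pm(u)$. If $\lhd$ is $\le$, this suffices. Otherwise they are strictly below the values of the run. We then raise the incoming value slightly and make $f(x_1)$ slightly negative. For a bend, we also choose $\rho'$ slightly above $\kappa\rho$ and $f'(x'_1)$ slightly above $0$.

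All prescribed values are $O(\delta)$, so each point is within distance $O(\delta)$ of its nominal point. ∎

**Who sees whom.** We start with a property of floor pockets. Let $y\in\mathcal Q$ lie in the open wedge that the pocket spans at its tip. The convex hull of $y$ and the pocket lies in $\mathcal P$, and the ends of the mouth are extreme points of it. This gives the following.

**Observation 2.** *Under both definitions of visibility, every point of a floor pocket sees every point of $\mathcal Q$ in the open wedge spanned by the pocket.*

In the next lemma, $\prec$ denotes $<$ under ordinary visibility and $\le$ under blocking visibility. If one end of the wire is a terminal row, the corresponding point is omitted and its function is constant.

**Lemma 7.** *Let $\varepsilon$ be sufficiently small. Let $e$ be a wire, and let $g$ and $g'$ be points chosen for the rows $i(e)$ and $j(e)$.*

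*(i) If $g$ and $g'$ lie in their gate pockets and some point of the pocket of $e$ is seen by neither, then $A_e(g)\prec B_e(g')$.*

*(ii) If $g$ and $g'$ are within distance $O(\varepsilon^2)$ of their nominal points and $A_e(g)\prec B_e(g')$, then some point of the core of $e$ is seen by neither.*

*Proof.* Let $q$ be a point of the pocket that is not on the mouth, and let $z$ lie strictly on the room's side of the wall. The segment $zq$ crosses the line of the wall at one point. Measured in the direction from $p$ to $p'$, the offset of this point from $p$ has the sign of $a_e(z)-a_e(q)$. Its offset from $p'$ has the sign of $b_e(z)-b_e(q)$. Hence
$$zq\text{ meets the mouth}\iff a_e(z)\ge a_e(q)\ \text{ and }\ b_e(z)\le b_e(q),\tag{3}$$
and equality means that the segment passes through a pivot.

For (i), let $q$ be the unseen point. By Observation 2 it is not on the mouth. Since $i(e)<j(e)$, the reading $b_e(g)$ tends to a negative limit, so $b_e(g)<-\varepsilon\le b_e(q)$. If $a_e(g)\ge a_e(q)$, then $gq$ meets the mouth, and it lies in $\mathcal P$ by Observation 2. The only vertex that can lie in its relative interior is $p$, and this happens only in case of equality. As $g$ does not see $q$, we conclude that $A_e(g)\prec A_e(q)$. Symmetrically, $B_e(q)\prec B_e(g')$. At a terminal row the corresponding relation is an equality of constants, and at least one end of $e$ is a gate. Together with $A_e(q)\le B_e(q)$, this proves (i).

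For (ii), suppose first that both ends are gates. Let $\nu$ be the average of $A_e(g)$ and $B_e(g')$, and let $q$ be the point with $A_e(q)=B_e(q)=\nu$. If one end is terminal, let $\nu$ be its constant. Then let $q$ have reading $0$ at the terminal pivot and satisfy $A_e(q)=B_e(q)=\nu$. In all cases $\nu=O(\varepsilon^2)$, so $q$ lies in the core. We have $A_e(g)\prec A_e(q)$ if $g$ is present, and $B_e(q)\prec B_e(g')$ if $g'$ is present. By (3), neither point sees $q$. ∎

**Lemma 8.** *Let $\varepsilon$ be sufficiently small.*

*(i) A point in the core of a wire $e$ does not see $o$ or any point of another wire pocket. It sees no point of a floor pocket whose site is to the left of row $i(e)$ or to the right of row $j(e)$.*

*(ii) A point in the core of a gate does not see $o$, any point of another floor pocket, or any point in the pocket of a wire that passes the gate.*

*(iii) The tip of a sentinel pocket does not see $o$ or any point of another floor pocket.*

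*Proof.* Outside its own pocket, a point sees only points of the wedge that it spans with its mouth. We determine the limit of this wedge as $\varepsilon\to0$.

In (i), the limit has its apex at the site of $e$ and is bounded by the rays to the sites of the rows $i(e)$ and $j(e)$. It meets $\partial\mathcal C$ only in its apex and in the arc of the floor between these two sites.

In (ii), the point is within $O(\varepsilon^2)$ of the tip, which is at distance $\Theta(\varepsilon)$ from the mouth. So the limit meets $\partial\mathcal C$ only in the site of the gate and the arc at which the pocket is aimed. By Observation 1, this arc contains no site of a wire that passes the gate.

In (iii), the limit meets $\partial\mathcal C$ only in the site of the pocket and the closure of the limiting gap.

In each case, the point $o$ and the sites of the listed pockets have positive distance from the limit. Every pocket lies within $O(\varepsilon)$ of its site, so the claims follow. ∎

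**Choosing the constants.** We choose $\varepsilon$ so that $\mathcal P$ is simple and Lemmas 6–8 apply to the pockets and cores. We then choose $\delta<\min\{\varepsilon^2,1/(2B)\}$ so that the points of Lemma 6(ii) lie in the cores of their gates.

These are polynomially many requirements, and each concerns a bounded number of pockets. Each is a first-order statement of bounded size about polynomials of bounded degree, whose rational coefficients have polynomially many bits. Each holds for all sufficiently small positive values of the parameter. By quantifier elimination in a bounded number of variables and Cauchy's root bound [4], each holds for all positive values below $2^{-L}$, for a polynomially bounded $L$.

Thus $\mathcal P$ can be computed in polynomial time. Multiplying by a common denominator makes its coordinates integers.

*Proof of Theorem 1.* We first show membership in $\exists\mathbb R$. Triangulate the input polygon using all its vertices. Each closed triangle contains at most one point of a hidden set, under either definition. So we may assume that $k$ is at most the number of vertices. A proposed hidden set can then be verified in polynomial time on a real RAM, which implies membership in $\exists\mathbb R$ [8].

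For hardness, take a tame system, with $\omega=1$ and $\lhd$ as in the table of Section 2. Note that $\lhd$ coincides with $\prec$. Construct the program of Lemma 5 and its polygon $\mathcal P$. We cover $\mathcal P$ by the following *parts*:

- each wire pocket,
- each gate pocket,
- each sentinel pocket together with its gap, and
- the rest of the room.

Any two points of one part see each other, even under blocking visibility. A pocket is convex and has no vertex of $\mathcal P$ in the relative interior of a side. For a sentinel pocket and its gap we also use Observation 2. The only sides of $\mathcal Q$ with vertices in their relative interior lie on the top and side walls. These sides consist of mouths and gaps, so they are disjoint from the last part.

Let $k$ be the number of parts. Then no hidden set has more than $k$ points.

Suppose that there is a hidden set of size $k$. It has a point in every part. Its points in the gate pockets form a placement, and its point in the pocket of a wire is seen by neither gate of the wire. By Lemma 7(i) the placement is consistent. Lemma 6(i) gives a run, and Lemma 5(i) gives a solution.

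Suppose conversely that the system has a solution. Lemmas 5(ii) and 6(ii) give a consistent placement in the cores of the gates. For each wire, Lemma 7(ii) gives a point of its core that is seen by neither of its gates. Add the tips of the sentinel pockets and the point $o$. We now have $k$ points.

Lemma 8 covers every remaining pair. In particular, consider a wire and a gate at which it neither starts nor ends. If the wire passes the gate, we use Lemma 8(ii), and otherwise Lemma 8(i). So the $k$ points form a hidden set, and the theorem follows from Lemma 4. ∎

*Proof of Theorem 2.* In the proof above, each $x_i$ is the value $\operatorname{out}(e)$ of a wire leaving a split. It is therefore a fractional linear function of the coordinates of one point of the hidden set. The coefficients of this function are rationals with polynomially many bits.

For (i), use the strict system
$$x_i>0\ \ (0\le i\le n),\qquad 2x_1<x_0,\qquad x_{i+1}x_0<x_i^2\ \ (1\le i<n).$$
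It is solvable and tame, so a maximum hidden set has one point in every part and yields a solution. Every solution satisfies $0<x_n/x_0<2^{-2^{n-1}}$. If all coordinates of the hidden set are rationals with at most $b$ bits, then $x_n/x_0$ is a rational with $O(b)+n^{O(1)}$ bits. Hence $b=2^{\Omega(n)}$.

For (ii), take the program for the system $x_1^2\le2x_0^2$, $\ 2x_0^2\le x_1^2$, and concatenate $n$ copies of it. The resulting polygon has $k=O(n)$ parts and a hidden set of size $k$.

Suppose that a hidden set has a point in every gate pocket and every wire pocket of one copy. Lemmas 7(i), 6(i) and 5(i), applied to this copy, give $x_1/x_0=\pm\sqrt2$. So one of these points has an irrational coordinate. A hidden set with rational coordinates therefore misses a part in each copy, and it has at most $k-n$ points. ∎

## 5 Guards

We now take $\omega=-1$ and modify $\mathcal P$ in three ways to obtain a polygon $\mathcal P_G$.

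First, we remove the sentinel pockets.

Second, we attach an *anchor pocket* at the first floor site, aimed at the segment from $(-K,-2)$ to $(-K,-\frac12)$.

Third, we attach a thin triangular *spike* to each gate pocket. Consider the chord of the pocket that passes through $\hat g$ and is parallel to the mouth. It has length $\Theta(\varepsilon^2)$. The base of the spike is a segment of length $\varepsilon^3$ on a side of the pocket, centred at one end of the chord. The apex lies on the extension of the chord, at distance $\varepsilon^2$ beyond that end. These lengths may be measured in the maximum norm, which keeps all coordinates rational.

The apex sees only the spike and a strip of width $O(\varepsilon^3)$ across the pocket. This strip lies in the core and has $\hat g$ in its interior. We choose $\varepsilon$ and $\delta$ as before, and also so that the points of Lemma 6(ii) lie in the interiors of the strips.

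*Proof of Theorem 3.* We first show membership in $\exists\mathbb R$. The vertices form a guard set, so we may assume that $k$ is at most their number. Given $k$ guards, form the arrangement of the lines that contain an edge or join a guard to a vertex. On each relatively open cell of any dimension, the set of guards that see a point is constant. Testing one point in each cell takes polynomial time on a real RAM, and we apply [8].

For hardness, fix either definition of visibility and let $\lhd$ be as in the table of Section 2. Take a tame system and construct $\mathcal P_G$ from its program. Since $\omega=-1$, we have for every wire $e$ that
$$\operatorname{out}(e)\lhd\operatorname{in}(e)\iff A_e(g_{i(e)})\prec B_e(g_{j(e)})\ \text{ fails.}\tag{4}$$
Let $k$ be the number of gates plus one.

Suppose that $k$ guards see all of $\mathcal P_G$. The apexes of the spikes and the tip of the anchor pocket are $k$ points with pairwise disjoint visibility regions. So there is exactly one guard in each region. The guard of each gate is within $O(\varepsilon^2)$ of the nominal point.

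We claim that a point $q$ in the core of a wire $e$ can be seen only by the guards of $i(e)$ and $j(e)$. A line of sight that leaves a spike crosses its base, which lies in the core of the gate. So Lemma 8 excludes the guards of all other gates.

The region of the anchor guard lies within $O(\varepsilon)$ of the triangle spanned by the first floor site, $(-K,-2)$ and $(-K,-\frac12)$. The line through the sites of $e$ and $i(e)$ has this triangle strictly on one side. The limit wedge of $q$ lies on the other side. So the anchor guard does not see $q$ either, which proves the claim.

The guards of $i(e)$ and $j(e)$ thus see the whole core of $e$. By Lemma 7(ii) and (4), the guards of the gates form a consistent placement. Lemmas 6(i) and 5(i) give a solution.

Suppose conversely that the system has a solution. Lemmas 5(ii) and 6(ii) give a consistent placement in the interiors of the strips, and we put guards at these points. Each of them sees its gate pocket and its spike. By (4) and Lemma 7(i), they together see all wire pockets.

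We put the last guard in the interior of $\mathcal Q$, inside the open wedge of the anchor pocket. It sees the room and, by Observation 2, the anchor pocket. So $k$ guards suffice, and the theorem follows from Lemma 4. ∎

## 6 Future Work

Our polygons have many collinear vertices, because the pivots of a linear gate must lie on one line. We do not know whether the hidden set problem remains $\exists\mathbb R$-hard for polygons in general position. We also do not know whether it is $\exists\mathbb R$-hard for monotone or rectilinear polygons.

The reduction distinguishes only between hidden sets of size $k$ and of size $k-1$. It would be interesting to know whether approximating the maximum within some constant factor is $\exists\mathbb R$-hard in simple polygons.

Theorem 2(ii) shows that, under blocking visibility, restricting to rational points can lose a constant fraction of the optimum. The fraction we obtain is small, and we do not know its worst-case value.
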